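\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Cohen-Macaulayness of generalized power sums]{An elementary proof of Cohen-Macaulayness for algebras of generalized power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix positive integers $r,s$, and consider the generalized power sums
\begin{align*}
Q_i&=a_i(y_1^i+\dots+y_r^i)+(z_1^i+\dots+z_s^i),\\
P_i&=(a_i+1)x^i+a_i(y_1^i+\dots+y_r^i)+(z_1^i+\dots+z_s^i),\qquad i\ge 1,
\end{align*}
of types $(r,s)$ and $(1,r,s)$. Denote the $\C$-algebras they generate by $\Lambda_{r,s}$ and $A_{r,s}$. We treat two choices of coefficients at once:
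\begin{itemize}
\item the {\it $q,t$-case}: $a_i=\frac{q^i-1}{1-t^i}$, where $q,t\in\C^\times$ are not roots of unity;
\item the {\it classical case}: $a_i=a\in\C^\times$.
\end{itemize}
(An extra factor $c^i$ in $a_i$ is removed from $Q_i$ by rescaling the $y_j$.) Etingof and Rains proved that for Weil generic $q,t$ both algebras are Cohen-Macaulay (CM) with explicit Hilbert series, and that the same holds for $A_{r,s}$ with generic $a$ (\cite{ER}, Theorems 3.2 and 4.1). The purpose of this paper is to give a direct proof of these theorems.

The proof in \cite{ER} has several layers. For integers $a>s$, the CM property of $\Lambda_{r,s}$ comes from the theory of minimally supported representations of rational Cherednik algebras \cite{EGL}. It is extended to generic $a$ in \cite{BCES}. It is then deformed to the $q,t$-case, using the Hilbert series which Sergeev and Veselov computed by means of Jack and Macdonald polynomials \cite{SV1,SV2}. We use none of these results. Apart from elementary algebra, our proof needs only the basic properties of depth and the $q$-binomial theorem. It also works at each parameter value outside an explicit finite union of curves (a finite set in the classical case).

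In Section 2 we treat type $(r,s)$. We extend the quasi-invariance condition satisfied by the $Q_i$ to an exact sequence
$$
0\to\Lambda_{r,s}\to C^0\to C^1\to C^2\to\cdots,
$$
in which $C^k$ is a free module of rank one over a polynomial ring in $r+s-k$ variables. This gives both the CM property and the Hilbert series. Exactness is proved by passing to the dual complex, which is a Koszul complex. The duality between polynomial rings in infinitely many variables and symmetric polynomials that we use goes back to Feigin and Stoyanovsky \cite{FS}; see also \cite{DFMM}, Section 2.

In Section 3 we deduce the result for type $(1,r,s)$. Here the idea, restriction from type $(r+1,s+1)$, is that of \cite{ER}.

Section 4 is not needed for the main proof. There we show that our condition on the parameters in type $(r,s)$ is sharp, as predicted in \cite{ER}, Remark 3.4, and that Conjecture 4.8 of \cite{BCES} follows. We also recover the results of \cite{ER} on type $(1,1)$. The results of Sections 5 and 6 of \cite{ER}, on subspace arrangements and $m$-quasi-invariants, are not considered here.

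\section{Type $(r,s)$}

\subsection{The result}
For $i,j\in\mathbb Z$ put
$$
c_{ij}=t^iq^j-1\quad(q,t\text{-case}),\qquad c_{ij}=i-aj\quad(\text{classical case}).
$$
Note that $c_{i0}$ and $c_{0i}$ are nonzero for $i\ne0$. Call the parameters {\it $(r,s)$-admissible} if $c_{n,\pm m}\ne0$ for all $1\le m\le r$, $1\le n\le s$. This means that $q^m\ne t^{\pm n}$, respectively $a\ne\pm n/m$, for these $m,n$. We write $(b;u)_k=\prod_{i=0}^{k-1}(1-bu^i)$, allowing $k=\infty$. In the classical case the letters $q,t$ will stand for $1$.

\begin{theorem}\label{main}
(i) The algebra $\Lambda_{r,s}$ is finitely generated if and only if $c_{n,-m}\ne0$ for all $1\le m\le r$, $1\le n\le s$. In this case $\C[\mathbf y,\mathbf z]$ is a finite $\Lambda_{r,s}$-module.

(ii) For $(r,s)$-admissible parameters, $\Lambda_{r,s}$ is CM with Hilbert series
$$
h_{r,s}(u)=\frac1{(u;u)_r}\sum_{i=0}^s\frac{u^{i(r+1)}}{(u;u)_i}.
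$$
\end{theorem}

The rest of this section contains the proof. We abbreviate $\Lambda_{r,s}$ to $\Lambda$.

\subsection{Finite generation}
Part (i) is due to Sergeev and Veselov (\cite{SV1}, Theorem 5; \cite{SV2}, Theorem 5.1). We include essentially their argument, which is also valid if $q$ or $t$ is zero (reading $c_{n,-m}=0$ as $q^m=t^n$).

Take a common zero of all the $Q_i$. Discard its zero coordinates, and let $m$ of the $y_j$ and $n$ of the $z_l$ remain. In the $q,t$-case, the multisets $\{qy_j\}\cup\{z_l\}$ and $\{y_j\}\cup\{tz_l\}$ have the same power sums. So they coincide, and comparing products gives $q^m=t^n$. In the classical case, the rational function $\sum_j\frac{ay_jX}{1-y_jX}+\sum_l\frac{z_lX}{1-z_lX}=\sum_iQ_iX^i$ is zero, and letting $X\to\infty$ gives $am+n=0$. Thus under the condition in (i) we have $m=n=0$. By the Nullstellensatz, $\C[\mathbf y,\mathbf z]$ is then finite over $\C[Q_1,\dots,Q_k]$ for some $k$, and hence so is $\Lambda$.

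For the converse, make the substitution
\begin{equation}\label{subst}
y_j=q^{j-1}y\quad(j\le m),\qquad z_l=t^{l-1}z\quad(l\le n).
\end{equation}
The contribution of these $m+n$ variables to $Q_i$ is
\begin{equation}\label{contrib}
\frac{(q^{mi}-1)y^i+(1-t^{ni})z^i}{1-t^i},\quad\text{respectively}\quad amy^i+nz^i.
\end{equation}
If $c_{n,-m}=0$, this is a nonzero multiple of $y^i-z^i$. Setting the other variables to zero, we map $\Lambda$ onto $\C[y^i-z^i:i\ge1]$. This algebra needs a generator in every degree, because any product of two of its homogeneous elements of positive degree is divisible by $(y-z)^2$, while $y^i-z^i$ is not. This proves (i).

\subsection{The quasi-invariance complex}
Define a linear map $\delta:\C[y,z]\to x\C[x]$ by $\delta(y^iz^j)=c_{ij}x^{i+j}$. In other words,
$$
\delta f=f(tx,qx)-f(x,x),\quad\text{respectively}\quad \delta f=x\,(f_y-af_z)(x,x).
$$
Since $a_it^i+q^i=a_i+1$ in the $q,t$-case, and by the Leibniz rule in the classical case, we have
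\begin{equation}\label{lin}
\delta\big((a_iy^i+z^i)f\big)=(a_i+1)x^i\,\delta f.
\end{equation}

For $0\le k\le\min(r,s)$, let $C^k$ be the space of polynomials
$$
f(x_1,\dots,x_k;\,y_1,\dots,y_{r-k};\,z_1,\dots,z_{s-k})
$$
which are divisible by $x_1\cdots x_k$, skew-symmetric in $\mathbf x$, symmetric in $\mathbf y$ and symmetric in $\mathbf z$. For larger $k$ put $C^k=0$. Define $d:C^k\to C^{k+1}$ by
$$
df=\sum_{p=1}^{k+1}(-1)^{p-1}\,\delta_p\,f(x_1,\dots,\widehat{x_p},\dots,x_{k+1};\mathbf y;\mathbf z),
$$
where $\delta_p$ is the map $\delta$ applied to the variables $y_{r-k},z_{s-k}$, with output variable $x_p$.

\begin{proposition}\label{exact}
If $c_{nm}\ne0$ for all $1\le m\le r$, $1\le n\le s$, then the sequence
$$
0\to\Lambda\to C^0\xrightarrow{d}C^1\xrightarrow{d}C^2\to\cdots
$$
is exact.
\end{proposition}

\begin{remark}
Exactness at $C^0$ says that the $Q_i$ generate the algebra of all quasi-invariants. For generic parameters this is a theorem of Sergeev and Veselov (see \cite{SV2}, Theorem 5.8, and \cite{ER}, Proposition 3.5). For $r=s=1$ the sequence is $0\to\Lambda\to\C[y,z]\to x\C[x]\to0$, which is implicit in \cite{ER}, Section 2.
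\end{remark}

\subsection{Two lemmas on a Koszul complex}
Let $K$ be the Koszul complex
$$
K=\C[\eta_0,\eta_1,\dots,\zeta_0,\zeta_1,\dots]\otimes{\textstyle\bigwedge}[\theta_1,\theta_2,\dots],\qquad
\partial\theta_n=\sum_{i+j=n}c_{ij}\eta_i\zeta_j.
$$
Let $K_k$ be its part of degree $k$ in the $\theta_n$. We give $\eta_i,\zeta_i,\theta_i$ the {\it weight} $i$ and the {\it bidegrees} $(1,0),(0,1),(1,1)$, respectively. The two components of the bidegree are called the $\eta$-degree and the $\zeta$-degree. All these gradings are preserved by $\partial$. In terms of the series $\eta(y)=\sum\eta_iy^i$, $\zeta(z)=\sum\zeta_iz^i$, $\theta(x)=\sum\theta_ix^i$, we have
\begin{equation}\label{gen}
\partial\theta(x)=\delta\big(\eta(y)\zeta(z)\big).
\end{equation}
We call a complex {\it acyclic} if $H_k=0$ for all $k\ge1$. In both lemmas below we assume that
\begin{equation}\label{hyp}
c_{ij}\ne0\quad\text{for all }1\le i\le s,\ j\ge0.
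\end{equation}

\begin{lemma}\label{koszul}
In $\zeta$-degree $s$, the complex $K$ is acyclic, and multiplication by $\eta_0$ is injective on $H_0(K)$.
\end{lemma}

\begin{proof}
For $i\ge1$, $j\ge0$, let $K^{i,j}$ be obtained from $K$ by setting
$$
\eta_0=\dots=\eta_{i-1}=0,\quad\zeta_0=\dots=\zeta_{j-1}=0,\quad\theta_1=\dots=\theta_{i+j-1}=0.
$$
This is a quotient complex, since $\partial\theta_n$ becomes zero for $n<i+j$. Fix a number $M$. We claim that for $1\le i\le s+1$ and $j\ge 0$, the complex $K^{i,j}$ is acyclic in $\zeta$-degree $s+1-i$ and weights $\le M$.

If $i=s+1$ or $i+j>M$, no $\theta_n$ can occur, so the claim is trivial. Otherwise we use descending induction on $i+j$. Let $L\subset K^{i,j}$ be the subcomplex spanned by the monomials not containing $\theta_{i+j}$. In $K^{i,j}$ we have $\partial\theta_{i+j}=c_{ij}\eta_i\zeta_j$, and $c_{ij}\ne0$. So $K^{i,j}=L\oplus\theta_{i+j}L$ is the cone of the injective map $c_{ij}\eta_i\zeta_j:L\to L$, and has the same homology as $L/\eta_i\zeta_jL$. Since $L/\eta_iL=K^{i+1,j}$ and $L/\zeta_jL=K^{i,j+1}$, there is a short exact sequence
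$$
0\to K^{i+1,j}\xrightarrow{\ \zeta_j\ }L/\eta_i\zeta_jL\to K^{i,j+1}\to0.
$$
The first map raises the $\zeta$-degree by one and does not lower the weight. So the induction hypothesis applies to both outer terms, and the claim follows.

As $M$ is arbitrary, $K^{1,0}=K/\eta_0K$ is acyclic in $\zeta$-degree $s$. Now take the long exact sequence of
$$
0\to K\xrightarrow{\ \eta_0\ }K\to K^{1,0}\to0
$$
in $\zeta$-degree $s$. It shows that $\eta_0$ is injective on $H_0(K)$ and surjective on $H_k(K)$ for $k\ge1$. Since $\eta_0$ raises the $\eta$-degree, surjectivity forces $H_k(K)=0$.
\end{proof}

Define an algebra homomorphism $\psi:K_0\to\C[v,w,\tau_1,\tau_2,\dots]$ by
$$
\psi(\eta(y))=v\exp\Big(\sum_{i\ge1}\tau_ia_iy^i\Big),\qquad
\psi(\zeta(z))=w\exp\Big(\sum_{i\ge1}\tau_iz^i\Big).
$$
It preserves weights if $\tau_i$ has weight $i$ and $v,w$ have weight $0$.

\begin{lemma}\label{kernel}
In $\zeta$-degree $s$, we have $\Ker\psi=\partial K_1$.
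\end{lemma}

\begin{proof}
By \eqref{lin} and $\delta(1)=0$, the map $\delta$ kills every polynomial in the $a_iy^i+z^i$. So $\psi(\partial\theta(x))=0$ by \eqref{gen}, and the ideal $\partial K_1$ lies in $\Ker\psi$.

Conversely, let $F\in\Ker\psi$ have $\zeta$-degree $s$. The relation $\partial\theta_n=0$ expresses $\eta_0\zeta_n$ through the $\eta_i$ and $\zeta_0,\dots,\zeta_{n-1}$, because $c_{0n}\ne0$. Hence, for some $e\ge0$, the element $\eta_0^eF$ is congruent modulo $\partial K_1$ to some $G\in\C[\zeta_0,\eta_0,\eta_1,\dots]$, and $\psi(G)=0$. But the elements
$$
\psi(\zeta_0)=w,\quad\psi(\eta_0)=v,\quad\psi(\eta_n)=v\,(a_n\tau_n+\text{a polynomial in }\tau_1,\dots,\tau_{n-1})
$$
are algebraically independent, since all $a_n\ne0$. So $G=0$ and $\eta_0^eF\in\partial K_1$. By Lemma \ref{koszul}, $F\in\partial K_1$.
\end{proof}

\subsection{Proof of Proposition \ref{exact}}
First we reduce to the case when \eqref{hyp} holds. The pairs $(i,j)$ with $c_{ij}=0$ form a subgroup of $\mathbb Z^2$ which meets the axes only at $0$, and so is cyclic. If it contains no pair of positive integers, then \eqref{hyp} holds. Otherwise it is generated by such a pair $(n,m)$, and by assumption $n>s$ or $m>r$. If $n>s$, then \eqref{hyp} holds. If $m>r$, we exchange $(\mathbf y,r,t)$ with $(\mathbf z,s,q)$ and replace $a$ by $a^{-1}$. This only multiplies $\delta$ and the $Q_i$ by nonzero scalars, and brings us to the previous case.

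Let $K(r,s)$ be the part of $K$ of bidegree $(r,s)$. By the two lemmas, the sequence
\begin{equation}\label{dual}
\cdots\to K_2(r,s)\xrightarrow{\partial}K_1(r,s)\xrightarrow{\partial}K_0(r,s)\xrightarrow{\psi}v^rw^s\,\C[\tau_1,\tau_2,\dots]
\end{equation}
is exact. Its terms are finite dimensional in each weight, and we take their graded duals. Put
$$
E_k=\theta(x_1)\cdots\theta(x_k)\,\eta(y_1)\cdots\eta(y_{r-k})\,\zeta(z_1)\cdots\zeta(z_{s-k}).
$$
The map $\ell\mapsto\ell(E_k)$ is an isomorphism $K_k(r,s)^*\to C^k$ which takes weight to degree. Indeed, it sends the basis dual to the monomials to the basis of products of monomial skew-symmetric and symmetric polynomials. By \eqref{gen} and the Leibniz rule, $\partial E_{k+1}=dE_k$, so the transpose of $\partial$ is $d$. Finally,
$$
\psi(E_0)=v^rw^s\exp\Big(\sum_{i\ge1}\tau_iQ_i\Big).
$$
So the image of the transpose of $\psi$ is the span of the monomials in the $Q_i$, which is $\Lambda$. Thus the exactness of the dual of \eqref{dual} is the required statement. \qed

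\subsection{Proof of Theorem \ref{main}(ii)}\label{end}
We take depth with respect to the ideal of elements of positive degree, with $\depth 0=\infty$. Recall that depth is unchanged by restriction of scalars along a finite graded homomorphism, and that a finitely generated connected graded algebra is CM if and only if its depth is at least its dimension. Also, for an exact sequence $0\to U\to V\to W\to0$ of finite graded modules one has (\cite{BH}, Proposition 1.2.9)
\begin{align}
\depth U&\ge\min(\depth V,\ \depth W+1),\label{d1}\\
\depth W&\ge\min(\depth V,\ \depth U-1).\label{d2}
\end{align}

Let $N=r+s$. By part (i), $\dim\Lambda=N$. Let $R^k$ be the ring of $S_k\times S_{r-k}\times S_{s-k}$-invariant polynomials in the variables of $C^k$. It is a polynomial ring in $N-k$ generators, and $C^k$ is the free $R^k$-module generated by $x_1\cdots x_k\prod_{i<j}(x_i-x_j)$. The substitution $y_{r-k+p}=z_{s-k+p}=x_p$, $1\le p\le k$, defines a homomorphism
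$$
\Lambda\to R^k,\qquad Q_i\mapsto(a_i+1)\sum_{p\le k}x_p^i+a_i\sum_{j\le r-k}y_j^i+\sum_{l\le s-k}z_l^i.
$$
It is finite, since $R^k$ is a $\Lambda$-submodule of a quotient of $\C[\mathbf y,\mathbf z]$. Thus $C^k$ is a finite $\Lambda$-module of depth $N-k$ for $k\le\min(r,s)$. By \eqref{lin}, the map $d$ is $\Lambda$-linear.

Let $Z^k$ be the kernel of $d$ on $C^k$. By Proposition \ref{exact}, $Z^0=\Lambda$ and the sequences $0\to Z^k\to C^k\to Z^{k+1}\to0$ are exact. Descending induction on $k$ and \eqref{d1} give $\depth Z^k\ge N-k$. For $k=0$ this says that $\Lambda$ is CM.

By Proposition \ref{exact}, the Hilbert series of $\Lambda$ is the graded Euler characteristic of $C^\bullet$, or equivalently of $K(r,s)$. This is the coefficient of $v^rw^s$ in
$$
\frac{(vwu;u)_\infty}{(v;u)_\infty(w;u)_\infty}
=\frac1{1-w}\sum_{i\ge0}\frac{(wu)^i}{(u;u)_i\,(vu^i;u)_\infty}
=\frac1{1-w}\sum_{i,j\ge0}\frac{v^jw^iu^{i(j+1)}}{(u;u)_i(u;u)_j}.
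$$
Here we used the $q$-binomial theorem $\frac{(bX;u)_\infty}{(X;u)_\infty}=\sum_i\frac{(b;u)_i}{(u;u)_i}X^i$ (\cite{GR}, (1.3.2)), first with $(b,X)=(v,wu)$ and then with $(b,X)=(0,vu^i)$. The coefficient of $v^rw^s$ on the right is $h_{r,s}(u)$. \qed

\section{Type $(1,r,s)$}

\begin{theorem}\label{main2}
For $(r+1,s+1)$-admissible parameters, $A_{r,s}$ is CM with Hilbert series
$$
h_{r+1,s+1}(u)-\frac{u^{2(r+1)(s+1)}}{(u;u)_{r+1}(u;u)_{s+1}}.
$$
\end{theorem}

\begin{proof}
We use the notation of Section 2 for type $(r+1,s+1)$, so that $N=r+s+2$. The substitution $y_{r+1}=z_{s+1}=x$ sends $Q_i$ to $P_i$. It gives an exact sequence $0\to I\to\Lambda\to A_{r,s}\to0$, and $\dim A_{r,s}=N-1$ by Theorem \ref{main}(i).

The ideal $I$ is found as in \cite{ER}, Lemma 4.3. Write $y,z$ for $y_{r+1},z_{s+1}$. By Proposition \ref{exact}, an element $f\in C^0$ lies in $I$ if and only if $f|_{y=z}=0$ and $\delta f=0$. Admissibility gives $q\ne t$, respectively $a\ne-1$. So these two conditions say exactly that $f$ is divisible by $(y-z)(qy-tz)$. (In the classical case, note that $\delta((y-z)g)=(1+a)x\,g|_{y=z=x}$.) Since $f$ is symmetric, we conclude that
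$$
I=D\,C^0,\qquad D=\prod_{j,l}(y_j-z_l)(qy_j-tz_l).
$$
Thus $I$ is isomorphic to $C^0$ with the grading shifted by $2(r+1)(s+1)$. This gives the Hilbert series. Moreover, $I$ and $\Lambda$ both have depth $N$, so $\depth A_{r,s}\ge N-1$ by \eqref{d2}.
\end{proof}

\section{Complements}

\subsection{The exceptional set}

\begin{proposition}\label{sharp}
The algebra $\Lambda_{r,s}$ is finitely generated with Hilbert series $h_{r,s}$ only if the parameters are $(r,s)$-admissible.
\end{proposition}

\begin{proof}
By Theorem \ref{main}(i), we may assume that $c_{nm}=0$ for some $1\le m\le r$, $1\le n\le s$, and must show that the Hilbert series is not $h_{r,s}$. Define $D$ as above, now for type $(r,s)$. For admissible parameters $DC^0\subset\Ker d=\Lambda$, so $\Lambda+DC^0$ has Hilbert series $h_{r,s}$. Admissible parameters are dense, and the dimension of a span cannot increase under specialization. So for all parameters the Hilbert series of $\Lambda+DC^0$ is coefficientwise at most $h_{r,s}$. It therefore suffices to show that $DC^0\not\subset\Lambda$.

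Take the point \eqref{subst}, with $y,z$ and the remaining coordinates generic. Since $c_{nm}=0$, the expression \eqref{contrib} is a multiple of $y^i+(t^nz)^i$. So replacing $(y,z)$ by $(t^nz,t^{-n}y)$ gives a second point which is not separated from the first by $\Lambda$. The two points lie in different $S_r\times S_s$-orbits, and $D$ is nonzero at the first. Hence some element of $DC^0$ separates them.
\end{proof}

\begin{remark}
Conjecture 4.8 of \cite{BCES} concerns the classical case. It states that a finitely generated algebra $\Lambda_{r,s}$ fails to be CM exactly when $a=n/m$ with $1\le m\le r$, $1\le n\le s$ and $a\ne1,2,\frac12$. It is shown in \cite{BCES} that the algebra is not CM at these values (Proposition 4.7), and is CM for $a=1,2,\frac12$ (Corollary 2.3 and Remark 4.9). Theorem \ref{main} covers all other values of $a$, so the conjecture holds.
\end{remark}

\subsection{Type $(1,1)$}
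Parts (i) and (iii) of Theorem 2.4 in \cite{ER} are the case $r=s=1$ of Theorem \ref{main}. Parts (ii) and (iv) are the following converse, which we deduce by the rank argument used there.

\begin{proposition}
Let the parameters be $(1,1)$-admissible, and let $\Lambda'$ be generated by $b_iy^i+z^i$, $i\ge1$, where $b_i=a_i$ for $i\le3$. If $\Lambda'$ is CM, then $b_i=a_i$ for all $i$.
\end{proposition}

\begin{proof}
The number $a_2+a_1^2$ equals $\frac{2(q-1)(q-t)}{(1-t)(1-t^2)}$, respectively $a(a+1)$, so it is nonzero. Hence $\C[y,z]$ is finite of rank $2$ over $B=\C[Q_1,Q_2]$. Since $\Lambda=\Lambda_{1,1}$ is CM and $h_{1,1}=\frac{1+u^3}{(1-u)(1-u^2)}$, the $B$-module $\Lambda$ has the basis $1,Q_3$. The $B$-module $\Lambda'$ is free of rank at most $2$ and agrees with $\Lambda$ in degrees $\le3$, so it has the same basis. Thus $\Lambda'=\Lambda$. It follows that $\delta(b_iy^i+z^i)=0$, so $b_i=-c_{0i}/c_{i0}=a_i$.
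\end{proof}

\end{document}
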